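\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CHM}{CHM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\Id}{Id}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
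\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\newenvironment{npar}[1]{\begin{para}\textbf{#1.}}{\end{para}}
\numberwithin{equation}{section}

\begin{document}

\title{Decomposition of abelian motives with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian scheme of relative dimension $g$ with a polarization of degree $d^2$. For coefficients in a field of characteristic zero, Ancona lifted the commutant of the Lefschetz group in $H^1(A)^{\otimes n}$ to an explicit algebra of Chow correspondences. We prove this, for all $n$, over any coefficient ring in which $2d\,(g-1)!$ and the discriminant of $\End(A)$ are invertible. The factorial is optimal: if $p$ divides $(g-1)!$, the first K\"unneth projector of a generic principally polarized abelian variety is not algebraic modulo $p$ over its field of definition. Inverting $g$ as well, we obtain the same lifting for all the $H^i(A^r)$. As an application, the motivic lift of the canonical construction on a Shimura variety of PEL type is $p$-integral at every unramified odd prime $p\geq g$.
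\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$, or more generally an abelian scheme over a base $S$, with a polarization of degree $d^2$. Let $V=H^1(A,F)$ be its first cohomology group with coefficients in $F$. The Lefschetz group $\Lef(A)$ consists of the symplectic automorphisms of $V$ that commute with $\End(A)$.

Suppose that $F$ is a field of characteristic zero. Milne \cite{Milne} proved that the classes fixed by $\Lef(A)$ on the powers of $A$ are algebraic. Ancona \cite[Thm.~6.1 and 8.2]{Anc} then found algebras of correspondences modulo \emph{rational} equivalence which map isomorphically onto $\End_{\Lef(A)}(V^{\otimes n})$ and $\End_{\Lef(A)}(H^i(A^r,F))$. Thus decompositions of representations lift canonically to decompositions of Chow motives.

\medskip

In this paper we determine which small primes have to be inverted for Ancona's theorem to hold. They do not depend on $n$, on $r$ or on the dimension of $S$.

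Let $F$ be a commutative ring in which $d$ is invertible. Let $E\subset \End(A)^{\op}\otimes F$ be a separable subalgebra, finite projective over $F$ and stable under the Rosati involution. One may always take $E=F$, and one may take the whole algebra when the discriminant of $\End(A)$ is invertible in $F$. Let $G$ be the group scheme of $E$-linear symplectic automorphisms of $V$. For the second choice of $E$ it is $\Lef(A)$.

\begin{thm}\label{A}
Assume that $2d\,(g-1)!$ is invertible in $F$.

\emph{(i)} The motive of $A$ in $\CHM(S)_F$ has a Chow--K\"unneth decomposition.

\emph{(ii)} It has an explicit direct summand $\h^1(A)$ with realization $V$, and for every $n\geq1$ there is an explicit algebra $\cB_{n,F}\subset\End(\h^1(A)^{\otimes n})$ on which realization is an isomorphism
\[\cB_{n,F}\iso \End_G(V^{\otimes n}).\]
\end{thm}

\begin{thm}\label{B}
Assume moreover that $g$ is invertible in $F$; this is automatic unless $g$ is an odd prime. Then the Deninger--Murre decomposition $\bigoplus_i\h^i(A^r)$ exists with coefficients in $F$, and for all $i$ and $r$ there is an explicit algebra $B_{i,r,F}\subset\End(\h^i(A^r))$ on which realization is an isomorphism
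\[B_{i,r,F}\iso\End_G(H^i(A^r,F)).\]
\end{thm}

In particular every direct sum decomposition of one of these $G$-modules lifts canonically to $\CHM(S)_F$, and isomorphic summands lift to isomorphic motives. For a field of characteristic zero we recover the theorems of \cite{Anc}. The new cases include $F=\Z_{(p)}$, $\Z_p$ and $\Z/p^m$, where the representations are in general not semisimple and the Chow groups have torsion.

No prime can be removed from $(g-1)!$. In fact the motive $\h^1(A)$ then ceases to exist.

\begin{thm}\label{C}
Let $g\geq3$. There is a principally polarized abelian variety $A$ of dimension $g$ over a field $K\supset\C$, with $\End(A_{\overline K})=\Z$, such that for every prime $p\leq g-1$ no element of $\CH^g(A\times A)\otimes\Fp$ acts on $H^*(A_{\overline K},\Fp)$ as the projector onto $H^1$.
\end{thm}

So, for $g\geq3$ and $E=F=\Z_p$, the conclusions of Theorem~\ref{A} hold for all principally polarized abelian varieties of dimension $g$ if and only if $p\geq g$. The same is true of Theorem~\ref{B} when $g$ is composite. When $g$ is prime, we do not decide whether Theorem~\ref{B} holds at $p=g$.

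For a particular $A$ one can do better. Over a perfect field, and for $E=F$, the only obstruction to Theorem~\ref{A}(ii) is the algebraicity of the minimal curve class (Theorem~\ref{minimal}). Here is an example.

\begin{cor}\label{Jac}
If $A$ is the Jacobian of a smooth projective complex curve, then Theorem~\ref{A}(ii) holds with $E=F=\Z$.
\end{cor}

For Shimura varieties we obtain the following integral form of \cite[Thm.~8.6]{Anc}. The notation is explained in \ref{PELdata}.

\begin{thm}\label{D}
Consider a PEL datum unramified at an odd prime $p\geq g$, with self-dual lattice $L$ of rank $2g$, similitude group $\mathcal G$ and integral model $\mathcal S$. Let $F$ be a flat $\Z_{(p)}$-algebra, and let $\mathcal T_F$ be the category of direct summands of finite sums of the $\mathcal G_F$-modules $(L_F^\vee)^{\otimes n}(m)$. The canonical construction on $\mathcal T_F$ lifts to an $F$-linear monoidal functor $\mathcal T_F\to\CHM(\mathcal S)_F$ which commutes with Tate twists and sends $L_F^\vee$ to $\h^1$ of the universal abelian scheme.
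\end{thm}

\begin{rem}
With rational coefficients, the decompositions of Deninger--Murre \cite{DM} and K\"unnemann \cite{Ku} were also refined by Moonen \cite{Moo}. O'Sullivan \cite{OS} lifts all numerical cycles, and Torzewski \cite{Tor} studies the functoriality of Ancona's lift.

The integral results known to us concern the Fourier transform and the coarser decompositions. Hasan, Hassan, Lin, Manivel, McBeath and Moonen \cite{Has} obtain, under mild hypotheses, the Beauville decomposition after inverting $(2g+\dim S+1)!$, and an action of $\mathfrak{sl}_2$ after also inverting $d$. Liu \cite{Liu} works with Deninger--Murre projectors over a field after inverting $(2g)!$. Kahn \cite{Kahn} studies integral projectors, notably in \'etale Chow groups, and their denominators over a base. In the negative direction, Engel and Schreieder \cite{ES}, following \cite{EGFS}, show that on a very general \emph{complex} principally polarized abelian variety the minimal curve class is not $p$-integrally algebraic for $p\leq g/2$. Theorem~\ref{C} reaches all $p<g$, but over a field which is not algebraically closed. The role of the minimal class in Theorem~\ref{minimal} is parallel to its role for the integral Fourier transform in \cite{BG}.
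\end{rem}

\begin{npar}{Strategies of proof}
Injectivity is deduced in \cite{Anc} from O'Sullivan's theorem, which requires rational coefficients. We return to the plan of Ancona's thesis, described in \cite[Rem.~7.5]{Anc}: lift the generators and relations given by the invariant theory of De Concini and Procesi \cite{DCP}. The new point is that the relations hold in the Chow ring with small denominators. All of them follow from a single Pfaffian identity, which we obtain from the invariance of push-forward under translation. The argument is the one that proves Wick's formula for Gaussian integrals by integration by parts.

Theorem~\ref{B} also requires showing that the motive of $A$ has no additional torsion summand. For this we use a form of Bloch's nilpotence theorem with denominators. For Theorem~\ref{C} we twist the Jacobian of an \'etale cyclic cover of a curve of genus two over an approximation to a classifying space, in the sense of Totaro \cite{Tot}, and localize at the fixed locus.
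\end{npar}

\begin{npar}{Organization of the text}
Section~2 fixes conventions and Section~3 proves the identities in the Chow ring. Sections~4 and~5 introduce $\h^1(A)$, the group $G$ and the algebra $\cB_{n,F}$. Theorem~\ref{A}(ii) is proved in Section~6, and Theorems~\ref{A}(i) and~\ref{B} in Section~7. Section~8 treats minimal classes and Shimura varieties. Section~9, which is independent of the others, proves Theorem~\ref{C}.
\end{npar}

\begin{npar}{Notation}
The scheme $S$ is connected, smooth and quasi-projective over a field or a Dedekind domain. The abelian scheme $A/S$ has relative dimension $g\geq1$ and a polarization $\lambda$ of degree $d^2$. Powers of $A$ are taken over $S$. We write $\CH(X)_F=\CH(X)\otimes_\Z F$; see \cite[Ch.~8 and \S20.2]{Ful} for the intersection theory used. Until the end of Section~7, \emph{the integer $2d\,(g-1)!$ is invertible in $F$}.
\end{npar}

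\section{Motives and realizations}

\begin{npar}{Relative Chow motives}
The pseudo-abelian tensor category $\CHM(S)_F$ is constructed as in \cite[\S1]{DM}, with coefficients in $F$. The motive $\h(X)$ is contravariant in $X$, and
\[\Hom(\h(X)(m),\h(Y)(m'))=\CH^{\dim(X/S)+m'-m}(X\times_SY)_F.\]
We put $\LL=\h(S)(-1)$, so that $\End(\LL)=F$. The diagonal makes $\h(A)$ a commutative algebra.
\end{npar}

\begin{npar}{The classes $\ell$ and $\theta$}
We write a class on a power of $A$ as a function of the coordinates. Substitution means pull-back, and $\int_x$ means push-forward along the factor with coordinate $x$. The operation $\int_x$ commutes with substitution in the other variables and is linear over classes not involving $x$. Moreover, if $y$ is another coordinate,
\begin{equation}\label{transl}
\int_x f(x+y)=\int_x f(x),
\end{equation}
because $x\mapsto x+y$ is an automorphism over the remaining factors. Here $f$ may depend on all the variables.

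Let $\mathcal P$ be the rigidified Poincar\'e bundle. Put
\[\ell=c_1((1\times\lambda)^*\mathcal P)\in\CH^1(A^2),\qquad \theta(x)=\tfrac12\ell(x,x).\]
The class $\ell(x,y)$ is symmetric and additive in each variable. Hence, using Riemann--Roch for the second formula,
\begin{equation}\label{quad}
\theta(x+y)=\theta(x)+\ell(x,y)+\theta(y),\qquad \int_x\theta(x)^g=g!\,d.
\end{equation}
\end{npar}

\begin{npar}{Realizations}\label{real}
We fix one of the following cohomology theories:
\begin{itemize}
\item[(a)] $H^*(X_s(\C),\Z)\otimes F$, for a complex point $s$ of $S$;
\item[(b)] $H^*_{\text{\'et}}(X_s,\Z_p)\otimes_{\Z_p}F$, for a geometric point $s$ of characteristic different from $p$, if $F$ is a $\Z_p$-algebra;
\item[(c)] a relative Weil cohomology as in \cite[\S3]{Anc}, if $F$ is a field of characteristic zero and $S$ is over a field.
\end{itemize}
It defines a symmetric tensor functor $R$ from the motives generated by $\h(A)$ and Tate twists to graded projective $F$-modules, with the Koszul sign rule. We choose a basis of $R(\LL)$ and drop twists on the cohomological side.

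We use the following standard facts (for (c), see \cite[Prop.~3.5]{Anc}). The module $V=H^1(A)$ is free of rank $2g$, and $H^*(A^r)=\wedge^*(V^{\oplus r})$. The class of $\ell$ is a perfect alternating tensor in $V\otimes V$. The maps
\[\End(A)^{\op}\otimes F\to\End(V),\qquad \Hom(A,A^\vee)\otimes F\to V\otimes V\]
are injective. In (a) and (b) this holds for every $F$, since a homomorphism that kills $A_s[p]$, with $p$ invertible at $s$, kills $A[p]$ and so is divisible by $p$.
\end{npar}

\section{Integration by parts}

For $b$ even, define the hafnian
\[\Hf_b(y_1,\dots,y_b)=\sum_{\mathfrak m}\ \prod_{\{i,j\}\in \mathfrak m}\ell(y_i,y_j)\in\CH^{b/2}(A^b),\]
where $\mathfrak m$ runs over the perfect matchings of $\{1,\dots,b\}$; in particular $\Hf_0=1$. Put
\[I_{a,b}(y_1,\dots,y_b)=\int_x\theta(x)^a\prod_{i=1}^b\ell(x,y_i).\]
We call $2a+b$ the \emph{weight} of the integrand and of the integral. Rationally, the next lemma follows from the formula for the Fourier transform of $e^\theta$; see \cite{Bea,Ku}.

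\begin{lem}\label{Wick}
In $\CH(A^b)_F$ we have
\[I_{a,b}=\begin{cases}0&\text{if }2a+b<2g,\\ (-1)^{b/2}\,a!\,d\,\Hf_b&\text{if }2a+b=2g.\end{cases}\]
\end{lem}

\begin{proof}
We may take $F=\Z[1/(2d\,(g-1)!)]$. We use induction on $w=2a+b$ and, for fixed $w$, on $b$. For $b=0$ the claim follows from dimension and \eqref{quad}.

Let $b\geq1$, so that $a\leq g-1$. Consider $f(x)=\theta(x)^{a+1}\prod_{i<b}\ell(x,y_i)$, of weight $w+1$. Expand $f(x+y_b)-f(x)$ using \eqref{quad} and additivity. We get a sum of monomials in $\theta(x)$ and the $\ell(x,y_i)$, of weight at most $w$, with coefficients not involving $x$. Those of weight less than $w$ integrate to zero by induction; repetitions among the $y_i$ are covered by substitution. Collecting the terms of weight $w$ in \eqref{transl} gives
\begin{equation}\label{parts}
(a+1)\,I_{a,b}=-\sum_{i<b}\ell(y_i,y_b)\,I_{a+1,b-2}(y_1,\dots,\widehat{y_i},\dots,y_{b-1}).
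\end{equation}
By induction, this is the required formula multiplied by $a+1$.

If $a\leq g-2$, then $a+1$ is invertible. If $a=g-1$, then $b$ is $1$ or $2$. For $b=1$ both sides lie in $\CH^0(A)_F=F$. For $b=2$ they are divisor classes on $A^2$ that vanish on both axes, so they lie in $\Hom(A,A^\vee)\otimes F$. These two groups are torsion-free, and we can again cancel $a+1$.
\end{proof}

\begin{prop}\label{Pf}
We have $\Hf_{2g+2}=0$ in $\CH^{g+1}(A^{2g+2})_F$.
\end{prop}

\begin{proof}
Apply \eqref{transl} to $f(x)=\prod_{i=1}^{2g+1}\ell(x,y_i)$ and $y=y_{2g+2}$. By Lemma~\ref{Wick} only the terms of weight $2g$ in $f(x+y)-f(x)$ contribute, and
\[0=\sum_{i=1}^{2g+1}\ell(y_i,y_{2g+2})\,I_{0,2g}(y_1,\dots,\widehat{y_i},\dots,y_{2g+1})=(-1)^gd\,\Hf_{2g+2}.\qedhere\]
\end{proof}

\section{The motive $\h^1(A)$ and the Lefschetz group}

\begin{npar}{The motive $\h^1(A)$}\label{h1}
By Lemma~\ref{Wick}, the class $c=\theta^{g-1}/(d\,(g-1)!)$ satisfies
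\begin{equation}\label{min}
\int_x c(x)\,\ell(x,y)\,\ell(x,z)=-\ell(y,z).
\end{equation}
Thus the correspondence $\pi_1(x,y)=-c(x)\ell(x,y)$, with source variable $x$, is idempotent and fixes $\ell$ in each variable. Let $M=\h^1(A)$ be its image. The class $\ell$ and the pairing $u\otimes v\mapsto-\int cuv$ define symmetric morphisms
\[\iota:\LL\to M\otimes M,\qquad \epsilon:M\otimes M\to\LL.\]
Up to twist, $(\epsilon\otimes \Id)\circ(\Id\otimes\iota)$ is $\pi_1=\Id_M$. So $\iota$ and $\epsilon$ identify $M$ with $M^\vee(-1)$. Since $R(\ell)$ is perfect in $V\otimes V$, we have $R(M)=V$.

Let $\dagger$ be the Rosati involution, which is defined on $\End(A)[1/d]$. For $f\in\End(A)$, the class $\ell(x,fy)=\ell(f^\dagger x,y)$ is fixed by $\pi_1$ in each variable and is additive in $f$. By duality, $f^*$ preserves $M$ and its restriction to $M$ is additive in $f$. We obtain an action of $\End(A)^{\op}\otimes F$ on $M$ such that
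\begin{equation}\label{adj}
(f\otimes\Id)\circ\iota=(\Id\otimes f^\dagger)\circ\iota.
\end{equation}
\end{npar}

\begin{defin}
For $E$ as in the introduction, $G\subset\GL(V)$ is the $F$-group scheme of $E$-linear automorphisms fixing $R(\iota)$. Invariants and equivariant maps are always understood for the group scheme.
\end{defin}

\begin{npar}{Local structure}\label{local}
The following description is that of \cite[\S2]{Milne} when $F$ is a field. Suppose that $F$ is a strictly henselian local ring. Then $E$ is a product of matrix algebras over $F$, permuted by $\dagger$. Call an orbit of factors a \emph{block}. On a stable factor, $\dagger$ is the adjunction for a perfect symmetric or alternating form, and this form has an orthonormal or a symplectic basis. So in each block we can choose matrix units, with first idempotent $e$, in one of the following ways. We put $W=eM$.
\begin{itemize}
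\item[($\Sp$)] We have $e^\dagger=e$. Put $\iota_W=(e\otimes e)\iota:\LL\to W\otimes W$ and $P=W$. The realization of $\iota_W$ is perfect and alternating. Write $2a$ for the rank of $R(W)$.
\item[($\GL$)] The idempotent $e^\dagger$ lies in the other factor of the block. Put $W'=e^\dagger M$, $\iota_W=(e\otimes e^\dagger)\iota:\LL\to W\otimes W'$ and $P=W\oplus W'$. Write $a$ for the rank of $R(W)$.
\item[($\Ort$)] The idempotent $e^\dagger$ lies in the same factor and is orthogonal to $e$, and the matrix unit $u\in eEe^\dagger$ satisfies $u^\dagger=-u$. Define $W'$, $P$ and $a$ as in ($\GL$), and put $\iota_W=(e\otimes u)\iota:\LL\to W\otimes W$. Its realization is perfect and symmetric.
\end{itemize}
In each case $P$ is cut out by a self-adjoint idempotent and $R(P)$ has rank $2a$. We have $a\geq1$, because $E$ acts faithfully on $V$.

Call \emph{basic} the motives $W$, together with the $W'$ of type ($\GL$). There is one for each factor of $E$, and the matrix units identify $M$ with a sum of copies of basic motives. Let $f\in E$. By \eqref{adj}, a component of $(\Id\otimes f)\iota$ in a product $e_1M\otimes e_2M$ of basic motives has the form $(\Id\otimes f')\iota$ with $f'\in e_2Ee_1^\dagger$. It is therefore zero or, up to the order of the factors, a scalar multiple of some $\iota_W$. It follows that $G$ is the product over the blocks of the groups $\Sp_{2a}$, $\GL_a$ and $\Ort_a$, and that $R(W)$ is the standard representation of its factor.
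\end{npar}

\begin{npar}{Invariant theory}\label{invth}
Let $G_0$ be $\Sp_{2a}$ or $\GL_a$ over $Z=\Z$, or $\Ort_a$ over $Z=\Z[1/2]$. Let $T$ be a tensor product of copies of the standard representation and, for $\GL_a$, of its dual. Consider the perfect matchings of the factors of $T$; for $\GL_a$ each pair must consist of a standard factor and a dual one. Placing the standard invariant $2$-tensor on each pair, with a chosen orientation, gives an invariant element of $T$.

Let $D$ be the free $Z$-module on the matchings, modulo the following relations. Choose $2a+2$ of the factors and a matching of the others. On the chosen factors put the Pfaffian of size $2a+2$ in the $2$-tensors (for $\Sp_{2a}$), or a determinant of size $a+1$ in them (for $\GL_a$ and $\Ort_a$). These relations hold in $T$, so there is a map $D\to T$.

De Concini and Procesi \cite[\S\S3, 5, 6]{DCP} prove, in every characteristic allowed here, that the ring of invariants of several vectors (and covectors) is generated by the pairings, and that these Pfaffians and minors generate the ideal of relations. The multilinear part of their theorem says that $D\otimes k\to(T\otimes k)^{G_0}$ is bijective for every algebraically closed field $k$ over $Z$.
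\end{npar}

\begin{lem}\label{inv}
For every $Z$-module $Q$ with trivial action, $D\otimes Q\to(T\otimes Q)^{G_0}$ is bijective.
\end{lem}

\begin{proof}
Consider the complex $0\to D\to T\to T\otimes Z[G_0]$, whose last map is the coaction minus $t\mapsto t\otimes1$. It is exact after tensoring with any residue field of $Z$. Locally at a prime, a minimal system of generators of $D$ thus maps to part of a basis of $T$. So $D\to T$ is injective with free cokernel. The map of flat modules $T/D\to T\otimes Z[G_0]$ is injective over each residue field. Hence it is injective, and its cokernel is torsion-free, so flat. The complex therefore stays exact after tensoring with $Q$.
\end{proof}

\section{The algebra $\cB_{n,F}$}

\begin{defin}\label{defL}
Let $\cL_n\subset\Hom(\LL^{\otimes n},M^{\otimes2n})$ be the $F$-module spanned by the morphisms
\[\sigma\circ\bigotimes_{k=1}^n\,(\Id\otimes f_k)\iota,\qquad \sigma\in\mathfrak S_{2n},\ f_k\in E.\]
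The \emph{weight} of $M^{\otimes b}(m)$ is $b-2m$. A morphism $M^{\otimes b}(m)\to M^{\otimes b'}(m')$ between motives of the same weight is a \emph{Lefschetz morphism} if it corresponds, by the duality of \ref{h1}, to an element of $\cL_{(b+b')/2}$.
\end{defin}

Thus a Lefschetz morphism is a combination of matchings of the inputs and outputs, with strands labelled by $E$. Such morphisms are stable under tensor product. They are also stable under composition: strands are joined using the duality and \eqref{adj}, and a closed loop is an element of $\End(\LL)=F$. Adding finite sums and images of idempotents gives a category $\cL$, graded by weight, with a faithful functor to $\CHM(S)_F$. The realization of a morphism of $\cL$ is $G$-equivariant.

\begin{defin}
Let $\cB_{n,F}\subset\End(M^{\otimes n})$ be the algebra generated by $\mathfrak S_n$, by $E\otimes\Id^{\otimes(n-1)}$ and, if $n\geq2$, by $(\iota\circ\epsilon)\otimes\Id^{\otimes(n-2)}$.
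\end{defin}

\begin{rem}\label{BL}
These are the generators of \cite[D\'ef.~5.2]{Anc}, except that we do not divide $\iota\circ\epsilon$ by $2g$. We have $\cB_{n,F}=\End_{\cL}(M^{\otimes n})$. Indeed, a matching of $n$ inputs and $n$ outputs has as many pairs of inputs as pairs of outputs. Up to permutations and elements of $E^{\otimes n}$ on either side, it is a tensor product of identities and copies of $\iota\circ\epsilon$.
\end{rem}

\section{Decomposition theorem}

By Remark~\ref{BL}, the following contains Theorem~\ref{A}(ii).

\begin{thm}\label{key}
For objects $X$ and $Y$ of $\cL$ of the same weight, realization is an isomorphism
\[\Hom_{\cL}(X,Y)\iso\Hom_G(R(X),R(Y)).\]
\end{thm}

\begin{proof}
By duality it is enough to show that $\cL_n\to(V^{\otimes2n})^G$ is bijective. Both sides commute with flat extension of $F$. So we may assume that $F$ is strictly henselian and local, and use the notation of \ref{local}.

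\emph{Step 1: a relation for each block.} Fix a block and write $M=P\oplus P'$, where $P'$ is cut out by the complementary self-adjoint idempotent. By \eqref{adj} we have $\iota=\iota'+\iota''$, with $\iota'$ landing in $P\otimes P$ and $\iota''$ in $P'\otimes P'$. Denote by $\Hf(P)$ and $\Hf(P')$ the hafnians formed with $\iota'$ and $\iota''$. Put $b=g-a$, so that $b\leq g-1$. Projecting Proposition~\ref{Pf} to $P^{\otimes(2a+2)}\otimes P'^{\otimes2b}$ gives
\[\Hf_{2a+2}(P)\otimes\Hf_{2b}(P')=0.\]
The scalar $\epsilon\circ\iota''$ is the categorical dimension of $P'$. It equals $-2b$, because $R(P')$ is odd of rank $2b$. Applying $\epsilon$ to the last two factors of $\Hf_{2k}(P')$ gives $(-2b+2k-2)\Hf_{2k-2}(P')$. Here $-2b$ comes from the matchings that pair these two factors, and $2k-2$ from the others. Hence
\[\epsilon^{\otimes b}\circ\Hf_{2b}(P')=(-2)^b\,b!.\]
This is a unit, and so
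\begin{equation}\label{block}
\Hf_{2a+2}(P)=0.
\end{equation}
In types ($\GL$) and ($\Ort$), project \eqref{block} to $(W\otimes W')^{\otimes(a+1)}$, and in type ($\Ort$) apply $u$ to the factors $W'$. This gives
\begin{equation}\label{perm}
\sum_{\sigma\in\mathfrak S_{a+1}}\sigma\circ\iota_W^{\otimes(a+1)}=0,
\end{equation}
where $\sigma$ permutes the second members of the $a+1$ pairs.

\emph{Step 2: comparison with invariant theory.} Multiply the action of permutations on tensor products of summands of $M$ by the signature. By the Koszul rule, $R$ takes this twisted action to the ordinary permutation of factors. For the twisted action, \eqref{block} in type ($\Sp$) is the Pfaffian relation of \ref{invth}, and \eqref{perm} is the determinantal relation.

The module $\cL_n$ is stable under $E^{\otimes2n}$. It is therefore the direct sum of its components in the tensor products of basic motives that make up $M^{\otimes2n}$. The same holds for $(V^{\otimes 2n})^G$. Fix such a tensor product, let $\cL'$ be the component of $\cL_n$, and group the factors by blocks $j$. Let $G_j$, $T_j$ and $D_j$ be the corresponding data of \ref{invth}, with scalars extended to $F$. By \ref{local}, the module $\cL'$ is spanned by products over the blocks of matchings formed with the $\iota_W$. By Step~1 these satisfy the defining relations of the $D_j$. We obtain maps
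\[\bigotimes_jD_j\twoheadrightarrow\cL'\xrightarrow{\ R\ }\Bigl(\bigotimes_jT_j\Bigr)^{\prod_jG_j}.\]
The composite is bijective, by Lemma~\ref{inv} applied to one block at a time. So both maps are bijective.
\end{proof}

\section{Splitting results}

When $i!$ is invertible, $\Sym^iM$ is an object of $\cL$ with realization $\wedge^iV$. Let $\Phi_i:\Sym^iM\to\h(A)$ be induced by the product of $\h(A)$. We shall use the following translation of Section~3: under the duality of \ref{h1}, the morphism
\begin{equation}\label{gram}
M^{\otimes b}(-a)\to\LL^{\otimes g},\qquad u_1\otimes\dots\otimes u_b\mapsto\int\theta^au_1\cdots u_b,
\end{equation}
corresponds to the class $I_{a,b}$.

\begin{proof}[Proof of Theorem~\ref{A}(i)]
For $0\leq i<g$, let $\Sigma_i:A^i\to A$ be the sum map, and put
\[\Psi_i=\tfrac1{i!}\,\pi_1^{\otimes i}\circ\Sigma_i^*:\h(A)\to\Sym^iM.\]
By duality, $\Psi_i\Phi_j$ is computed by applying $\frac1{i!}\pi_1^{\otimes i}$ to $\prod_{k=1}^j\ell(x_1+\dots+x_i,y_k)$. Since $I_{g-1,1}=0$, every term of the expansion that omits one of the $x_m$ is killed. Hence $\Psi_i\Phi_j=0$ for $j<i$, and $\Psi_i\Phi_i=\Id$.

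The matrix $(\Psi_i\Phi_j)$ is thus invertible, and we can modify the $\Psi_i$ so that it becomes the identity. Then the $q_i=\Phi_i\Psi_i$ are orthogonal idempotents, and $R(q_i)$ is the projector onto $H^i(A)$. We have ${}^t\Phi_j\circ\Phi_i=0$, because $I_{0,i+j}=0$ for $i+j\leq2g-2$. So ${}^tq_j\circ q_i=0$. Put $q=\sum_{i<g}q_i$ and $q_{2g-i}=(1-q)\circ{}^tq_i$ for $i<g$. The $q_i$ with $i\neq g$ are now orthogonal idempotents lifting the K\"unneth projectors, and we take $q_g=1-\sum_{i\neq g}q_i$.
\end{proof}

The next lemma is Bloch's nilpotence theorem \cite{Blo} with control of denominators. The passage from fibres to families is Rost's argument, as in \cite{VZ}.

\begin{lem}\label{nil}
A class $\tau\in\CH^g(A)_F$ with $\int\tau=0$ is nilpotent for the Pontryagin product $*$.
\end{lem}

\begin{proof}
First let $S$ be the spectrum of a field. The Fourier--Mukai transform \cite{Muk} is a ring isomorphism from $(K_0(A),*)$ to $(K_0(A^\vee),\otimes)$. It takes the class of a zero-cycle of degree zero to a class of rank zero. A product of $g+1$ classes of rank zero on $A^\vee$ vanishes. So a Pontryagin product of $g+1$ integral zero-cycles of degree zero lies in the kernel of $\CH_0(A)\to K_0(A)$. This kernel is killed by $(g-1)!$, since $c_g(\mathcal O_x)=(-1)^{g-1}(g-1)!\,[x]$ for a closed point $x$ \cite[\S15.3]{Ful}. As $A$ has a rational point, $\tau$ is an $F$-linear combination of such zero-cycles. Hence $\tau^{*(g+1)}=0$.

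In general, convolution with $\tau$ acts on $\CH_*(A_Z)_F$ for each closed subscheme $Z\subset S$, compatibly with push-forward in $Z$. On the fibre over a generic point $\eta$ of $Z$ it is convolution with the zero-cycle $\tau_\eta$, of degree zero. By the first case and the localization sequence, $\tau^{*(g+1)}$ takes any class on $A_Z$ to a class supported over a nowhere dense closed subset of $Z$. By noetherian induction every class is killed by a power of $\tau$. Apply this to the zero section $[0]$, which is the unit for $*$.
\end{proof}

For the rest of this section assume that $g$ is invertible in $F$. Put $N_i=\Sym^iM$ for $i\leq g$. For $i<g$ put
\[N_{2g-i}=(\Sym^iM)(i-g),\qquad \Phi_{2g-i}=\theta^{g-i}\cdot\Phi_i:N_{2g-i}\to\h(A).\]
Then $N_i$ is an object of $\cL$ of weight $i$ for $0\leq i\leq2g$.

\begin{prop}\label{split}
The morphism $\Phi=(\Phi_i):N=\bigoplus_{i=0}^{2g}N_i\to\h(A)$ is an isomorphism.
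\end{prop}

\begin{proof}
The map $z\mapsto z(y-x)$ is a ring homomorphism from $(\CH^g(A)_F,*)$ to $\End(\h(A))$. By Lemma~\ref{nil}, the class $\theta^g/(g!\,d)-[0]$ is nilpotent. So the correspondence $\theta(y-x)^g$ is an automorphism of $\h(A)$.

This correspondence is a combination of the $\theta(x)^a\ell(x,y)^b\theta(y)^m$ with $a+b+m=g$. Such a term factors through $\theta^m\Phi_b:(\Sym^bM)(-m)\to\h(A)$. Put $k=b+2m$, and recall that $\theta$ is the image of $\iota/2$ under the product. If $k\leq g$, it follows that $\theta^m\Phi_b$ factors through $\Phi_k$. If $k>g$, then
\[\theta^m\Phi_b=\theta^{k-g}\cdot\theta^a\Phi_b\qquad\text{and}\qquad 2a+b=2g-k,\]
so it again factors through $\Phi_k$. Hence an automorphism of $\h(A)$ factors through $\Phi$, and $\Phi$ has a right inverse. In particular $R(\Phi)$ is a surjection between free modules of rank $2^{2g}$, and so is bijective.

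Now consider the pairings $\int\Phi_i\cdot\Phi_j:N_i\otimes N_j\to\LL^{\otimes g}$. They are restrictions of morphisms \eqref{gram} with $2a+b=i+j$. By Lemma~\ref{Wick} they vanish for $i+j<2g$ and belong to $\cL$ for $i+j=2g$. In the second case their realizations are perfect, by Poincar\'e duality and the bijectivity of $R(\Phi)$. By Theorem~\ref{key} these pairings are themselves perfect. Thus ${}^t\Phi\circ\Phi:N\to N^\vee(-g)$ is triangular, with invertible blocks on the antidiagonal. So $\Phi$ also has a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X$ be the part of weight $i$ of $N^{\otimes r}$. Define $\h^i(A^r)$ and $B_{i,r,F}$ by transporting $X$ and $\End_{\cL}(X)$ along $\Phi^{\otimes r}:N^{\otimes r}\iso\h(A^r)$. For $m\in\Z$, the algebra endomorphism $[m]^*$ acts by $m$ on $M$ and multiplies $\theta$ by $m^2$. So it acts by $m^i$ on $\h^i(A^r)$, which is the defining property of the Deninger--Murre decomposition. The map $R(\Phi)$ is $G$-equivariant, because $G$ acts on $\wedge^*V$ by algebra automorphisms fixing $\theta$. We conclude by Theorem~\ref{key}.
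\end{proof}

\section{Consequences}

\begin{npar}{Minimal cycles}
Let $S$ be the spectrum of a perfect field, and assume only that $d$ is invertible in $F$. Call $c\in\CH_1(A)_F$ \emph{minimal} if it satisfies \eqref{min}. Both sides of \eqref{min} lie in $\Hom(A,A^\vee)\otimes F$, so by \ref{real} the condition can be checked in cohomology. The constructions of \ref{h1} and Section~5 use only \eqref{min}, and so apply to any minimal cycle.
\end{npar}

\begin{thm}\label{minimal}
In this situation take $E=F$. If $A$ has a minimal cycle, then Theorem~\ref{key}, and hence Theorem~\ref{A}(ii), holds. Conversely, if $2$ is invertible and the symplectic form $V\otimes V\to F$ is induced by an element of $\CH_1(A^2)_F$, then $A$ has a minimal cycle.
\end{thm}

\begin{proof}
For $E=F$ there is one block, with $P=M$, and the symplectic case of Lemma~\ref{inv} holds over $\Z$. So the proof of Theorem~\ref{key} applies once we know that $\Hf_{2g+2}=0$.

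Write the minimal cycle as $c=\sum_jn_j\,f_{j*}[C_j]$, with $n_j\in F$ and smooth projective curves $f_j:C_j\to A$. We use the divided Pontryagin powers of Moonen and Polishchuk \cite{MP},
\[c^{[k]}=\sum_{\sum k_j=k}\Bigl(\prod_jn_j^{k_j}\Bigr)\,\Sigma_*\Bigl[\prod_jC_j^{(k_j)}\Bigr]\in\CH_k(A)_F,\]
where $C_j^{(k_j)}$ is the symmetric power and $\Sigma$ is the sum map. On $C_j^{(k_j)}\times A$, the class $\ell(\Sigma(\,\cdot\,),y)$ is the push-forward of $\ell(f_j(u),y)$ along the finite flat map $C_j\times C_j^{(k_j-1)}\to C_j^{(k_j)}$, where $u$ is the coordinate on $C_j$. Indeed, the first line bundle and the norm of the second agree over each geometric point of $C_j^{(k_j)}$ and are trivial along $y=0$, so the seesaw principle applies. By additivity of $\ell$ and the projection formula, for any class $\alpha$, possibly depending on other variables,
\begin{equation}\label{rec}
\int_xc^{[k]}(x)\,\ell(x,y)\,\alpha(x)=\int_u\int_vc(u)\,c^{[k-1]}(v)\,\ell(u,y)\,\alpha(u+v).
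\end{equation}

Put $J_{k,b}=\int_xc^{[k]}(x)\prod_{i=1}^b\ell(x,y_i)$. We claim that $J_{k,b}=0$ for $b<2k$ and that $J_{k,2k}=(-1)^k\Hf_{2k}$. This is clear if $b=0$. Otherwise \eqref{rec} gives
\[J_{k,b}=\sum_{I\ni b}\Bigl(\int_uc(u)\prod_{i\in I}\ell(u,y_i)\Bigr)\,J_{k-1,\,b-|I|}\bigl((y_i)_{i\notin I}\bigr),\]
where $I$ runs over subsets of $\{1,\dots,b\}$. The term with $|I|=1$ vanishes, since an algebraically trivial line bundle has degree zero on curves. The terms with $|I|=2$ are computed by \eqref{min}. The claim follows by induction on $k$. Finally $c^{[g+1]}=0$, because $A$ has dimension $g$. Hence $\Hf_{2g+2}=0$.

For the converse, let $\gamma\in\CH_1(A^2)_F$ induce the form dual to $R(\ell)$. Then the cycle $-\frac12(\Sigma_*-\mathrm{pr}_{1*}-\mathrm{pr}_{2*})\gamma$ satisfies \eqref{min} in cohomology, and so is minimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Jac}]
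By Poincar\'e's formula the Abel--Jacobi curve has rational cohomology class $\theta^{g-1}/(g-1)!$. It therefore satisfies \eqref{min} in cohomology, and is a minimal cycle with coefficients in $\Z$.
\end{proof}

\begin{npar}{PEL data}\label{PELdata}
We follow \cite[\S5]{Kot}. A PEL datum unramified at $p$ provides a separable $\Z_{(p)}$-algebra with involution $\mathcal O$, and a faithful $\mathcal O$-module $L$, free of rank $2g$ over $\Z_{(p)}$, with a compatible perfect alternating form. Let $\mathcal G$ be the group of $\mathcal O$-linear similitudes of $L$, and let $\mathcal G_1$ be the kernel of the multiplier. The twist $(m)$ is by the $m$-th power of the multiplier.

Take the level $\mathcal G(\Z_p)K^p$ with $K^p$ small. Let $\mathcal S$ be the closure of the Shimura variety in Kottwitz's moduli scheme. It is a union of connected components of that scheme, and is smooth and quasi-projective over a Dedekind domain. It carries an abelian scheme $A$ with a polarization of degree prime to $p$, and an action of $\mathcal O$ up to prime-to-$p$ isogeny. On the generic fibre, the $\mathcal O$-linear similitudes $L\otimes\Z_p\to T_pA$ form a $\mathcal G(\Z_p)$-torsor. The $p$-adic \emph{canonical construction} sends a representation to the associated sheaf.
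\end{npar}

\begin{proof}[Proof of Theorem~\ref{D}]
We may work on one connected component of $\mathcal S$. First take $F=\Z_{(p)}$ and $E=\mathcal O^{\op}$. Because of the homotheties, there is no nonzero $\mathcal G$-morphism between modules $(L^\vee)^{\otimes n}(m)$ of different weights. For equal weights the $\mathcal G$-morphisms are the $\mathcal G_1$-morphisms, since $\mathbb G_m\times\mathcal G_1\to\mathcal G$ is an epimorphism of fppf sheaves.

A linear combination of matchings labelled by $E$ defines both such a morphism and a Lefschetz morphism of motives. A geometric point of the torsor identifies $L^\vee\otimes\Z_p$ with $V$, and $\mathcal G_{1,\Z_p}$ with $G$. Apply Theorem~\ref{key} over $\Z_p$, which is faithfully flat over $\Z_{(p)}$. It shows that every $\mathcal G$-morphism comes from such a combination, and that a combination vanishes on representations if and only if it vanishes on motives.

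This defines the functor on the $(L^\vee)^{\otimes n}(m)$. It is monoidal, and it respects the symmetries up to the Koszul sign. Its realization agrees with the canonical construction on $\mathcal O$, on the form and on permutations, hence on all morphisms; this applies equally to the Betti realization. Finally extend scalars to $F$ and pass to sums and summands.
\end{proof}

\section{Coda: the factorial cannot be improved}

We prove Theorem~\ref{C}. In this section $p$ is any prime, $\Gamma=\mu_p(\C)$, and cohomology and Chow groups have coefficients in $\Fp$. Let $U=\mathbb A^\nu_\C\smallsetminus\{0\}$ with the scalar action of $\Gamma$, and let $Y=U/\Gamma$. For a $\Gamma$-variety $Z$, the equivariant groups $\CH^*_\Gamma(Z)$ and $H^*_\Gamma(Z)$ are those of $(Z\times U)/\Gamma$, where $\nu$ is large compared with the degrees considered. Let $t$ be the first Chern class of the standard character. If the action on $Z$ is trivial, then \cite{Tot}
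\[\CH^*_\Gamma(Z)=\CH^*(Z)[t],\qquad H^*_\Gamma(Z)=H^*(Z)\otimes H^*(\Gamma).\]

Choose a complex curve $C_0$ of genus two whose Jacobian has endomorphism ring $\Z$. View $C_0(\C)$ as a connected sum of two tori. Let $C\to C_0$ be the \'etale $\Gamma$-cover induced by a connected cover of the first torus. Then $C(\C)$ is a torus with $p$ handles which are permuted cyclically, and
\begin{equation}\label{lattice}
H_1(C,\Z)\cong\Z^2\oplus\Z[\Gamma]^2.
\end{equation}
Let $J$ be the Jacobian of $C$, of dimension $p+1$. By \eqref{lattice}, the fixed locus $X=J^\Gamma$ is connected of dimension two. It is isogenous to the Jacobian of $C_0$, so $\End(X)=\Z$. Let $i:X\to J$ be the inclusion.

\begin{prop}\label{equiv}
No element of $\CH_\Gamma^{p+1}(J\times J)$ acts on $H^*(J)$ as the projector onto $H^1(J)$.
\end{prop}

\begin{proof}
Let $\zeta$ be such an element. It is a relative correspondence over $Y$, and so acts $H^*(\Gamma)$-linearly on $H^*_\Gamma(J)$. Put $n=2p+3$. Replacing $\zeta$ by a power, we may assume that it is idempotent on the finite group $H^n_\Gamma(J)$.

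The action of $\zeta$ preserves the Leray filtration, whose graded pieces are subquotients of the $H^{n-j}(\Gamma,H^j(J))$. It is zero on the pieces with $j\neq1$. By \eqref{lattice}, $H^{n-1}(\Gamma,H^1(J))$ has dimension two. So the idempotent $\zeta$ has rank at most two on $H^n_\Gamma(J)$.

Consider the composite
\[\phi:H^1(X)\,t^2\xrightarrow{\ i_*\ }H^n_\Gamma(J)\xrightarrow{\ \zeta\ }H^n_\Gamma(J)\xrightarrow{\ i^*\ }H^n_\Gamma(X)\longrightarrow H^1(X)\,t^{p+1},\]
where the last map is the K\"unneth projection. Write $(i\times i)^*\zeta=\sum_jz_j\,t^{p+1-j}$ with $z_j\in\CH^j(X\times X)$. As an endomorphism of $H^1(X)$, the map $\phi$ is the action of $z_2$. An integral lift of $z_2$ acts on $H^1(X,\Z)$ by an endomorphism of Hodge structures, hence by an integer. So $\phi$ is a scalar. Its rank is at most two, while $H^1(X)$ has dimension four. Therefore $\phi=0$.

On the other hand, a trivial summand in \eqref{lattice} gives a $\Gamma$-invariant homomorphism from $J(\C)$ to the circle. Let $\alpha\in H^1_\Gamma(J)$ be the pull-back of a generator of $H^1$ of the circle. Then $i^*\alpha$ is a nonzero element of $H^1(X)\subset H^1_\Gamma(X)$.

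The normal bundle of $X$ is the trivial bundle attached to a sum of $p-1$ nontrivial characters. So its Euler class is $u\,t^{p-1}$ with $u\in\Fp^\times$. Since $\Gamma$ acts freely outside $X$ and $n>\dim_{\mathbb R}J$, we have $H^n_\Gamma(J,X)=H^n(J/\Gamma,X)=0$. Thus $i^*$ is injective in degree $n$, and the self-intersection formula gives
\[i_*(t^2\,i^*\alpha)=u\,t^{p+1}\alpha.\]
Finally $\zeta(\alpha)-\alpha$ vanishes in $H^1(J)$, so it comes from $H^1(\Gamma)$ and does not contribute to $\phi$. It follows that $\phi(t^2\,i^*\alpha)=u\,t^{p+1}\,i^*\alpha\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\mathcal H$ be Mumford's quasi-projective scheme of linearly rigidified principally polarized complex abelian varieties of dimension $g$, without level structure \cite[Ch.~7, \S2]{GIT}. It is a torsor under a projective linear group over the moduli stack, and so is smooth and connected. Every principally polarized abelian variety of dimension $g$ over an extension of $\C$ admits a linear rigidification, and hence is a pull-back of the universal family. Let $K=\C(\mathcal H)$ and let $A$ be the generic fibre. Then $\End(A_{\overline K})=\Z$.

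Let $p\leq g-1$, and suppose that a cycle on $A\times A$ acts as the projector onto $H^1$. Its closure is a relative correspondence over $\mathcal H$. This has the same property on every geometric fibre, because the cohomology sheaves are locally constant.

Put $\mathcal J=(J\times U)/\Gamma$, a principally polarized abelian scheme over $Y$. Let $A'$ be a product of $g-p-1$ complex elliptic curves. Over a dense open subset of $Y$, the scheme $\mathcal J\times A'$ is a pull-back of the universal family. Pull back the correspondence, and compose it with the inclusion of the factor $\mathcal J$ and the projection onto it. Taking the closure gives an element of
\[\CH^{p+1}(\mathcal J\times_Y\mathcal J)=\CH^{p+1}_\Gamma(J\times J)\]
which acts on $H^*(J)$ as the projector onto $H^1(J)$. This contradicts Proposition~\ref{equiv}.
\end{proof}

\end{document}
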